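\documentclass[10pt,letterpaper,journal,twocolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Acute Semigroups, a Telescoping Sum
and the Order Bound on the Minimum Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a numerical semigroup $\Lambda=\{\lambda_0<\lambda_1<\dots\}$, let
$\nu_i$ count the ordered pairs of elements of $\Lambda$ with sum
$\lambda_i$. Bras-Amor\'os located the last decrease of $(\nu_i)$ when
$\Lambda$ is acute, and hence the index from which the order bound of the
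associated one-point codes equals $\nu_{i+1}$. We give a short,
self-contained proof of this theorem. The difference of two consecutive
values of $\nu$ is a sum which telescopes to three terms, and the theorem
is read off from them. We also give short proofs of two companion results:
$(\nu_i)$ is non-decreasing exactly when $\Lambda$ is ordinary, and
$(\nu_i)$ determines $\Lambda$.
\end{abstract}

\section{Introduction}

A {\it numerical semigroup} is an additive submonoid $\Lambda$ of
$\N_0=\{0,1,2,\dots\}$ that omits only finitely many elements of $\N_0$.
The omitted elements are its {\it gaps}, their number is the {\it genus}
$g$, and the elements $\lambda_0<\lambda_1<\dots$ of $\Lambda$ are its
{\it non-gaps}. The {\it conductor} $c$ is the least integer such that
$\Lambda$ contains every integer from $c$ on. We write $\lambda^{-1}(n)$
for the index of a non-gap $n$, and we put
\[
\nu(n)=\#\{a\in\Lambda\mid n-a\in\Lambda\},\qquad \nu_i=\nu(\lambda_i).
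\]

Suppose that $\Lambda$ is the Weierstrass semigroup at a rational point of
a curve over a finite field, and let $C_i$ be the dual of the code obtained
by evaluating the functions whose only pole is at that point and has order
at most $\lambda_i$. The minimum distance of $C_i$ is at least the
{\it order bound}
\[
d_{ORD}(C_i)=\min\{\nu_j\mid j>i\}
\]
\cite{FeRa,KiPe,HoLiPe}. Once $(\nu_i)$ has stopped decreasing, this
minimum is just $\nu_{i+1}$. Bras-Amor\'os introduced the acute semigroups,
showed that they include the symmetric, pseudo-symmetric, Arf and
interval-generated ones, and found for them the exact place of the last
decrease \cite[Theorem~VI.3]{Br}. Our main goal is a simpler proof of that
theorem.

The proof in \cite{Br}, which is also the one in the survey
\cite[Theorem~70]{Br:survey}, starts from a formula of Kirfel and Pellikaan
\cite{KiPe} expressing $\nu_i$ in terms of pairs of gaps. It lists these
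pairs as the union of two piecewise defined sets and follows the sizes of
both sets through several ranges, in two cases. The theorem was later
extended to wider classes by Munuera and Torres \cite{MuTo} and by Oneto and
Tamone \cite{OnTa1,OnTa2,OnTa3}. The method of Oneto and Tamone is the
closest to ours. They study $\nu(n+1)-\nu(n)$ by dividing the pairs of
non-gaps with sum $n$ into four classes, evaluating the variation of each
class by cases, and combining the results in tables
\cite[Propositions~3.1 and~3.3]{OnTa3}, \cite[Section~2.1]{DeOnTa}. (For
\cite{MuTo,OnTa1,OnTa2} we rely on their abstracts and on the accounts in
\cite{OnTa3,DeOnTa,Br:survey}.)

The three integers tested in Lemma~\ref{lemma:difference} below already
head the columns of those tables, and the lemma could be deduced from their
formulas. Our contribution is to get it in one step. We sum over the first
member of the pair only, without separating the pairs according to the
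second member. The sum then telescopes, and acuteness guarantees that only
the last two intervals of non-gaps contribute. No formula for $\nu(n)$, no
classification of pairs and no case distinction is needed, and the proof
uses no cited result.

Section~\ref{section:acute} recalls the definition of acute semigroups, and
Section~\ref{section:order} contains the proof. In
Sections~\ref{section:ordinary} and~\ref{section:determines}, which are
independent of it, we shorten the proofs of the other two theorems on
$(\nu_i)$ in \cite{Br}.

\section{Ordinary and acute numerical semigroups}
\label{section:acute}

The notions in this section come from \cite[Section~V]{Br}. All intervals
are intervals of integers.

\begin{definition}
A numerical semigroup $\Lambda$ is {\it ordinary} if it has no non-gap
strictly between $0$ and $c$. If it is not ordinary, its {\it dominant} $d$
is the largest non-gap below $c$, its {\it subconductor} $c'$ is the least
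integer with $[c',d]\subseteq\Lambda$, and its {\it subdominant} $d'$ is
the largest non-gap below $c'$.
\end{definition}

\smallskip
In the non-ordinary case $d>0$ and $1\notin\Lambda$, so $c'>0$ and $d'$
exists. The definitions say that
\begin{equation}
\label{eq:shape}
\Lambda=(\Lambda\cap[0,d'])\cup[c',d]\cup[c,\infty),
\end{equation}
where $d'+2\leq c'\leq d\leq c-2$.

\smallskip
\begin{definition}
A non-ordinary numerical semigroup is {\it acute} if $c-d\leq c'-d'$, that
is, if $c+d'\leq c'+d$. Ordinary semigroups are acute by convention.
\end{definition}

\section{On the last decrease of the sequence $(\nu_i)$}
\label{section:order}

For $x\in\mathbb{Z}$, let $\chi(x)=1$ if $x\in\Lambda$ and $\chi(x)=0$
otherwise.

\smallskip
\begin{lemma}
\label{lemma:difference}
If $\Lambda$ is non-ordinary and $n\geq c+d'$, then
\begin{multline}
\label{eq:difference}
\nu(n+1)-\nu(n)\\
=\chi(n+1-c')-\chi(n-d)+\chi(n+1-c).
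\end{multline}
\end{lemma}

\begin{IEEEproof}
By the definition of $\nu$,
\[
\nu(n+1)-\nu(n)=\sum_{a\in\Lambda}\bigl(\chi(n+1-a)-\chi(n-a)\bigr).
\]
The terms with $a\leq d'$ vanish, because $n-a\geq c$. Those with
$c'\leq a\leq d$ telescope to $\chi(n+1-c')-\chi(n-d)$. Those with
$a\geq c$ telescope to $\chi(n+1-c)$, since $\chi$ is zero on the negative
integers.
\end{IEEEproof}

\smallskip
\begin{theorem}[{\cite[Theorem~VI.3]{Br}}]
\label{theorem:main}
If $\Lambda$ is acute and not ordinary, then the index
\[
m=\min\{\lambda^{-1}(c+c'-2),\lambda^{-1}(2d)\}
\]
satisfies
\begin{enumerate}
\item $\nu_m>\nu_{m+1}$,
\item $\nu_i\leq\nu_{i+1}$ whenever $i>m$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Put $M=\min\{c+c'-2,2d\}$. By acuteness and $c'\leq d\leq c-2$,
\begin{equation}
\label{eq:chain}
c+d'\leq c'+d\leq M.
\end{equation}
So (\ref{eq:difference}) holds for all $n\geq M$. Also $M\geq c$, so $m$ is
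well defined and $\nu_{m+k}=\nu(M+k)$ for all $k\geq0$.

1) By (\ref{eq:chain}) and the definition of $M$,
\begin{align*}
d&<M+1-c'<c,\\
c'&\leq M-d\leq d,\\
d'&<M+1-c<c'.
\end{align*}
By (\ref{eq:shape}), these three integers are a gap, a non-gap and a gap,
respectively. Hence (\ref{eq:difference}) gives $\nu(M+1)-\nu(M)=-1$.

2) Suppose that $n\geq M$ and $\nu(n+1)<\nu(n)$. By (\ref{eq:difference}),
$n+1-c'$ is a gap and $n-d$ is a non-gap. The first fact gives
$n\leq c+c'-2$. Then the non-gap $n-d\leq n-c'$ is less than $c$, so it is
at most $d$, which gives $n\leq 2d$. Therefore $n=M$.
\end{IEEEproof}

\smallskip
\begin{corollary}[{\cite[Corollary~VI.4]{Br}}]
In the situation of Theorem~\ref{theorem:main}, the equality
$d_{ORD}(C_i)=\nu_{i+1}$ holds for every $i\geq m$ and fails for $i=m-1$.
\end{corollary}

\begin{IEEEproof}
Part 2) gives the equality, and part 1) gives
$d_{ORD}(C_{m-1})\leq\nu_{m+1}<\nu_m$.
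\end{IEEEproof}

\smallskip
\begin{example}
The Hermitian semigroup generated by $4$ and $5$ is
$\{0,4,5,8,9,10\}\cup[12,\infty)$. Here $d'=5$, $c'=8$, $d=10$ and $c=12$.
Table~\ref{table:hermite} displays the terms of (\ref{eq:difference}) from
$n=c+d'=17$ to $n=22$; for larger $n$ all three values of $\chi$ are $1$.
The last decrease is at $M=18=\lambda_{12}$.
\end{example}

\begin{table}
\caption{The semigroup generated by $4$ and $5$}
\label{table:hermite}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $\nu(n)$ & $\chi(n-7)$ & $\chi(n-10)$ & $\chi(n-11)$\\ \hline
$17$ & $8$  & $1$ & $0$ & $0$\\
$18$ & $9$  & $0$ & $1$ & $0$\\
$19$ & $8$  & $1$ & $1$ & $1$\\
$20$ & $9$  & $1$ & $1$ & $1$\\
$21$ & $10$ & $1$ & $0$ & $1$\\
$22$ & $12$ & $1$ & $1$ & $0$\\
\hline
\end{tabular}
\end{table}

\smallskip
\begin{remark}
The same sum gives the known extension of Theorem~\ref{theorem:main}
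beyond the acute case (see \cite{MuTo,OnTa1} and
\cite[Section~2.2.2]{Br:survey}): {\it for every non-ordinary $\Lambda$,
part 2) holds, and part 1) holds if and only if $M+1-c\notin\Lambda$.}

Indeed, $M\geq c'+d\geq c$, because $c'+d$ is a non-gap above $d$. If
$n\geq M$ and $a\leq d'$, then $n-a>d$, so $\chi(n+1-a)-\chi(n-a)$ equals
$1$ for $a=n+1-c$ and $0$ otherwise. Thus the right side of
(\ref{eq:difference}) only gains a term $\varepsilon_n$ with
$0\leq\varepsilon_n\leq\chi(n+1-c)$. This does not affect the proof of 2).
In the proof of 1) the first two displayed lines remain true, so
\[
\nu(M+1)-\nu(M)=-1+\chi(M+1-c)+\varepsilon_M,
\]
which is negative exactly when $M+1-c\notin\Lambda$.
\end{remark}

\section{On the semigroups with non-decreasing $(\nu_i)$}
\label{section:ordinary}

The next theorem is deduced in \cite{Br} from Theorem~\ref{theorem:main},
after an induction showing that the semigroup must be Arf. We use the same
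elements $2\lambda_i$ and $\lambda_i+\lambda_{i+1}$ as that induction, but
we only need the parity of $\nu$ at them.

\smallskip
\begin{theorem}[{\cite[Theorem~VII.3]{Br}}]
The sequence $(\nu_i)$ is non-decreasing if and only if $\Lambda$ is
ordinary.
\end{theorem}

\begin{IEEEproof}
If $\Lambda$ is ordinary, then $\nu(0)=1$ and
$\nu(n)=2+\max\{0,n+1-2\lambda_1\}$ for $n\geq\lambda_1$, so $(\nu_i)$ is
non-decreasing.

Now suppose that $(\nu_i)$ is non-decreasing and $\Lambda$ is not ordinary,
and write $d=\lambda_r$. Pairing $a$ with $n-a$ shows that $\nu(n)$ is odd
exactly when $n/2\in\Lambda$. So $\nu$ alternates in parity, and hence
increases strictly, along the $2r+1$ non-gaps
\[
2\lambda_0<\lambda_0+\lambda_1<2\lambda_1<\dots
<\lambda_{r-1}+\lambda_r<2\lambda_r.
\]
Therefore $\nu(2d)\geq 2r+1$. If two non-gaps add up to $2d+1$, the smaller
one is less than $d$, because $d+1$ is a gap. Therefore
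$\nu(2d+1)\leq 2r$. But $2d$ is a non-gap above $d$, so $2d\geq c$ and
$2d+1\in\Lambda$. Thus $(\nu_i)$ decreases at $\lambda^{-1}(2d)$, a
contradiction.
\end{IEEEproof}

\section{The sequence $(\nu_i)$ distinguishes semigroups}
\label{section:determines}

As in \cite{Br}, we pass to pairs of gaps. A comparison of degrees replaces
the downward reconstruction of $\Lambda$ given there.

\smallskip
\begin{theorem}[{\cite[Theorem~VIII.1]{Br}}]
Distinct numerical semigroups have distinct sequences $(\nu_i)$.
\end{theorem}

\begin{IEEEproof}
Let $G(t)=\sum t^l$, where $l$ runs over the gaps of $\Lambda$, and let
$\gamma_n$ be the coefficient of $t^n$ in $G^2$. For $n\geq c$ we have
$n=\lambda_{n-g}$, and inclusion--exclusion on the pairs $(a,n-a)$ with
$0\leq a\leq n$ gives the formula of \cite{KiPe},
\begin{equation}
\label{eq:gaps}
\nu_{n-g}=n+1-2g+\gamma_n.
\end{equation}
In particular $\nu_i=i+1-g$ for large $i$, so $(\nu_i)$ determines $g$.

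Suppose that a different semigroup, with gap polynomial $H$, has the same
sequence. Then $f=\deg(G+H)$ is the largest gap of either semigroup. By
(\ref{eq:gaps}), $G^2$ and $H^2$ have the same coefficients in all degrees
above $f$. However, $G-H$ is non-zero and has no constant term, so
$G^2-H^2=(G+H)(G-H)$ has degree greater than $f$, a contradiction.
\end{IEEEproof}

\end{document}
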